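\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs,mathtools,amssymb,bbm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}_a}
\newcommand{\BV}{{\rm BV}}
\newcommand{\pV}{{\rm pV}}
\newcommand{\Cp}{{\rm Cap}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\E}{{\sf E}}
\newcommand{\LL}{\mathscr L}
\newcommand{\Leb}{\mathcal L}
\newcommand{\D}{{\boldsymbol D}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
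\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On precise representatives of BV functions in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every BV function on a complete, separable metric measure space has a representative whose pointwise variation along $AM$-almost every curve is controlled, with the sharp constant, by the total variation measure. No doubling, Poincar\'e or curvature assumption is needed. This identifies the BV spaces of Martio and Miranda, and answers a question of Ambrosio, Pasqualetto and Shanmugalingam. In the same generality we deduce a slicing theorem for the diffuse and jump parts, a Vol'pert chain rule and a Gauss--Green formula.
\end{abstract}
\maketitle
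\tableofcontents

\section{Introduction}
Functions of bounded variation on a metric measure space $(\X,\sfd,\mm)$ were defined by M.\ Miranda Jr.\ \cite{Mir} through approximation with Lipschitz functions. L.\ Ambrosio and S.\ Di Marino \cite{AD} showed that the same space $\BV(\X)$, with the same total variation measure $|\D f|$, is obtained from the slices $f\circ\gamma$ along the curves of \emph{$\infty$-test plans}. F.\ Nobili, E.\ Pasqualetto and T.\ Schultz \cite{NPS} then proved that countably many plans suffice. These results extend to all complete spaces the part of the Euclidean slicing theory in which functions are defined only almost everywhere. The Euclidean theory also has a pointwise part. A BV function on $\R^n$ has a \emph{precise representative}, defined up to an $\mathcal H^{n-1}$-null set, which has finite pointwise variation on almost every line in each direction. Moreover, the diffuse and jump parts of its derivative are superpositions of those of the slices \cite[Section 3.11]{AFP}. The aim of this paper is to establish this pointwise theory on arbitrary complete, separable spaces.

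The right formulation is due to O.\ Martio \cite{Mar1,Mar2}. His space $\BV_{AM}(\X)$ consists of those $f\in L^1(\mm)$ having a representative $\bar f$ for which there is a sequence $(g_n)_n$, bounded in $L^1(\mm)$, with
\begin{equation}\label{eq:intro_AM}
\pV(\bar f\circ\gamma)\leq\limi_{n\to\infty}\int_\gamma g_n,\quad\text{ for }AM\text{-a.e.\ curve }\gamma.
\end{equation}
Here $\pV$ is the pointwise variation and $AM$ is the approximation modulus. Thus $\BV_{AM}(\X)$ is the BV analogue of the Newtonian Sobolev spaces. If \eqref{eq:intro_AM} is weakened by discarding a negligible set of points on each curve, the resulting space is known to be $\BV(\X)$: see \cite{DEKS} for doubling spaces with a Poincar\'e inequality, and \cite{APS} for all locally complete spaces. For Martio's own definition, the identity $\BV_{AM}(\X)=\BV(\X)$ was stated in \cite[Theorem A.6]{NPS}. However, L.\ Ambrosio, E.\ Pasqualetto and N.\ Shanmugalingam \cite{APS} have pointed out that its proof is incorrect, and that the validity of the statement is unknown. They also ask \cite[Question 1]{APS} whether a BV function has any representative with finite pointwise variation along $AM$-a.e.\ curve, and they report that this seems to be open even under doubling and Poincar\'e assumptions. Our two main results settle both problems.
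\begin{itemize}
\item[\(\rm i)\)] Every $f\in\BV(\X)$ is the $L^1$-limit of Lipschitz functions $f_n$ whose energies tend to $|\D f|(\X)$ and which converge \emph{at every point outside a set of zero capacity}. We call such a pointwise limit $f^*$ a \emph{precise representative} of $f$. There are a smallest and a largest one, and hence a canonical one.
\item[\(\rm ii)\)] Every precise representative satisfies \eqref{eq:intro_AM} with $g_n\mm\rightharpoonup|\D f|$. Consequently $\BV_{AM}(\X)=\BV(\X)$, and the total variation measures coincide.
\end{itemize}
They have the following consequences, again on every complete, separable space.
\begin{itemize}
\item[\(\rm iii)\)] The diffuse parts and the jump parts of the slices of $f$ determine two measures whose sum is exactly $|\D f|$. These measures obey a chain rule of Vol'pert type, and the jump measure vanishes if and only if $f$ has a quasi-continuous representative.
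\item[\(\rm iv)\)] Bounded BV functions satisfy a Gauss--Green formula against bounded vector fields with measure divergence, and one representative works for all such fields.
\end{itemize}

Statement i) is Theorem \ref{thm:existence}. The usual proof for Sobolev functions does not apply, because a sequence with the optimal energy need not be Cauchy in $W^{1,1}$. By taking convex combinations one can achieve convergence almost everywhere with respect to one prescribed measure. But already in $\R^n$ the $AM$-modulus sees every hypersurface, and no $\sigma$-finite measure does. We show that nevertheless a single measure is enough, namely $|\D f|$. More precisely, if $(f_n)_n$ converges fast enough and $\osc(x)$ is the asymptotic oscillation of $(f_n(x))_n$, then
\begin{equation}\label{eq:intro_key}
\Cp\big(B\cap\{\osc>\delta\}\big)\leq\frac2\delta\,|\D f|(B),\quad\text{ for every }\delta>0\text{ and }B\subseteq\X\text{ Borel.}
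\end{equation}
The reason is that $\max\{f_n,\ldots,f_k\}$ and $\min\{f_n,\ldots,f_k\}$ still have almost optimal energy, \emph{uniformly in $k$}. Their energy is therefore distributed approximately like $|\D f|$, and a localisation of their difference is a competitor for the capacity. The telescoping argument behind the uniform bound is modelled on the classical one for strongly subadditive capacities \cite{Cho}. Once i) is available, ii) follows quickly (Theorem \ref{thm:AM}), since $AM$-a.e.\ curve misses a given set of zero capacity.
\medskip

For iii), we lift $|\D f|$ to a measure on $\X\times\R$ by the coarea formula, in the spirit of \cite{AM,AMP}. By ii), the diffuse parts of all slices lift to one and the same graph, that of $f^*$, whereas the jump parts do not charge this graph. This separates the two contributions (Theorem \ref{thm:slicing}), although their projections to $\X$ need not be mutually singular. Statement iv) is proved in Appendix \ref{app:GG}. Appendix \ref{app:ex} contains three examples. The first shows that the value of $f$ at a Lebesgue point can be the wrong one for \eqref{eq:intro_AM}. The last shows that completeness cannot be dropped from the identity in ii), and it provides the example asked for in \cite[Question 2]{APS}.
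\medskip

Let us finally mention the closest earlier work. On doubling spaces with a Poincar\'e inequality there is a rich fine theory of BV functions, based on approximate limits and on the Hausdorff measure of codimension one; see \cite{Amb,AMP,KKST,LS}. In that setting P.\ Lahti \cite{Lah} proved that strict convergence implies, along a subsequence, pointwise convergence almost everywhere for the latter measure outside the jump set. Theorem \ref{thm:off_jump} is a counterpart of his result for Lipschitz approximations on general spaces. Our capacity is a variant of the BV-capacity studied in \cite{HK}. None of the results of this fine theory is used below.

\section{Preliminaries}
\subsection{Lipschitz functions and curves}
Throughout the paper, $(\X,\sfd)$ is a complete, separable metric space and $\mm\geq0$ is a Borel measure which is finite on bounded sets. The asymptotic Lipschitz constant of $u\colon\X\to\R$ is $\lip(u)(x)\coloneqq\inf_{r>0}\Lip(u|_{B_r(x)})$. It is upper semicontinuous in $x$, is a seminorm in $u$, and depends only on the germ of $u$ at $x$. It does not increase when $u$ is post-composed with a $1$-Lipschitz function. For locally Lipschitz $u,v$ and $\varphi\in C^1(\R)$ one has
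\[
\lip(uv)\leq|u|\,\lip(v)+|v|\,\lip(u),\qquad\lip(\varphi\circ u)\leq|\varphi'\circ u|\,\lip(u).
\]
We set
\[
\E(u)\coloneqq\int\lip(u)\,\d\mm,\qquad\|u\|\coloneqq\|u\|_{L^1(\mm)}+\E(u),
\]
and denote by $\LL$ the vector lattice of bounded Lipschitz functions with $\|u\|<\infty$. Its elements are defined at every point. It contains a strictly positive function $\omega$: take $\sum_jc_j\big(1-\sfd(\cdot,B_j(\bar x))\big)^+$, where $\bar x\in\X$ and the numbers $c_j>0$ decrease fast enough.

By a \emph{path} we mean a non-constant rectifiable curve $\gamma\colon[a,b]\to\X$. We write $\ell(\gamma)$ for its length and $\int_\gamma g$ for the integral of a Borel function $g\geq0$ with respect to arc length. The pointwise variation of $v\colon[a,b]\to\R$ is
\[
\pV(v)\coloneqq\sup\bigg\{\sum_{i=1}^n|v(t_i)-v(t_{i-1})|\,:\,a\leq t_0<\ldots<t_n\leq b\bigg\}.
\]
It is lower semicontinuous under pointwise convergence. Every $u\in\LL$ and every path $\gamma$ satisfy
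\begin{equation}\label{eq:ug}
\pV(u\circ\gamma)\leq\int_\gamma\lip(u),\qquad\max|u\circ\gamma|\leq\frac1{\ell(\gamma)}\int_\gamma|u|+\int_\gamma\lip(u).
\end{equation}

For $v\in\BV(0,1)$, let $|D^jv|$ and $|D^dv|$ be the atomic and the non-atomic part of $|Dv|$. If $\pV(v)<\infty$, then $v$ has one-sided limits everywhere and is continuous outside a countable set. In this case, let $I_t(v)$ be the interval with endpoints $v(t-)$ and $v(t+)$. For every Borel set $Z\subseteq(0,1)\times\R$ we then have
\begin{equation}\label{eq:1d}\begin{split}
\int_\R|D\1_{\{v>s\}}|\big(\{t:(t,s)\in Z\}\big)\,\d s=\;&|D^dv|\big(\{t:(t,v(t))\in Z\}\big)\\
&+\sum_{t\in(0,1)}\Leb^1\big(\{s\in I_t(v):(t,s)\in Z\}\big).
\end{split}\end{equation}
Indeed, both sides are finite measures in $Z$. By the coarea formula and the chain rule \cite[Theorems 3.40 and 3.96]{AFP}, both integrate $\1_B(t)\varphi'(s)$ to $|D(\varphi\circ v)|(B)$ whenever $\varphi\in C^1(\R)$ is increasing and Lipschitz.

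\subsection{Test plans and functions of bounded variation}
An \emph{$\infty$-test plan}, or simply a \emph{test plan}, is a Borel probability measure $\ppi$ on $C([0,1],\X)$ with the following two properties, for some constants ${\rm L},{\rm C}$: it is concentrated on $\rm L$-Lipschitz curves, and the law of $\gamma_t$ is at most ${\rm C}\mm$ for each $t$. The best constants are denoted by $\Lip(\ppi)$ and ${\rm Comp}(\ppi)$, and we abbreviate $c(\ppi)\coloneqq{\rm Comp}(\ppi)\Lip(\ppi)$. Plans with $c(\ppi)=0$ charge only constant curves and will be disregarded. By Fubini's theorem,
\begin{equation}\label{eq:bar}
\int\!\!\int_\gamma g\,\d\ppi(\gamma)\leq c(\ppi)\int g\,\d\mm,\quad\text{ for every Borel function }g\geq0.
\end{equation}
Recall that the least upper bound $\bigvee_i\mu_i$ of a family of Borel measures is the measure that assigns to $B$ the supremum of the finite sums $\sum_k\mu_{i_k}(B_k)$, where the $B_k$ are disjoint Borel subsets of $B$. We use the definition of \cite{AD} in the form given in \cite{NPS}.

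\begin{definition}[BV function]
A function $f\in L^1(\mm)$ belongs to $\BV(\X)$ if $f\circ\gamma\in\BV(0,1)$ for $\ppi$-a.e.\ $\gamma$ and every test plan $\ppi$, and if the measure
\begin{equation}\label{eq:def_BV}
|\D f|\coloneqq\bigvee_\ppi\frac1{c(\ppi)}\int\gamma_\#|D(f\circ\gamma)|\,\d\ppi(\gamma)
\end{equation}
is finite.
\end{definition}

Here and below, the measurability of the integrands follows from the fact that $\gamma\mapsto f\circ\gamma\in L^1(0,1)$ is a measurable map and $v\mapsto|Dv|$, $v\mapsto|D^jv|$ are Borel kernels. A family of test plans is a \emph{master family} if using only its members changes neither the space nor the measures \eqref{eq:def_BV}.

Given $f\in L^1(\mm)$, we put $\chi_s\coloneqq\1_{\{f>s\}}$ for $s>0$ and $\chi_s\coloneqq\1_{\{f>s\}}-1$ for $s<0$, so that $\chi_s\in L^1(\mm)$. The next statement collects all we need from the existing metric theory.

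\begin{theorem}\label{thm:known}
The following properties hold.
\begin{itemize}
\item[\(\rm i)\)] For every $f\in\BV(\X)$ there are $f_n\in\LL$ with $f_n\to f$ in $L^1(\mm)$ and $\E(f_n)\to|\D f|(\X)$.
\item[\(\rm ii)\)] If $f_n\in\LL$, $f_n\to f$ in $L^1(\mm)$ and $\sup_n\E(f_n)<\infty$, then $f\in\BV(\X)$ and $|\D f|(\Omega)\leq\limi_n\int_\Omega\lip(f_n)\,\d\mm$ for every open set $\Omega$.
\item[\(\rm iii)\)] If $f\in\BV(\X)$, then $\chi_s\in\BV(\X)$ for a.e.\ $s$, and $|\D f|(B)=\int_\R|\D\chi_s|(B)\,\d s$ for every Borel set $B$.
\end{itemize}
\end{theorem}

For i) and ii), see \cite{AD}, \cite[Theorem 4.5.3]{DM} and \cite{APS}. Item iii) is the coarea formula of \cite[Proposition 4.2]{Mir}, whose proof needs no doubling or Poincar\'e assumption; see also \cite{ADG}.

\subsection{The AM-BV space}
The \emph{approximation modulus} \cite{Mar1} of a family $\Gamma$ of paths is
\[
AM(\Gamma)\coloneqq\inf\bigg\{\limi_{n\to\infty}\int\rho_n\,\d\mm\;:\;\rho_n\geq0\text{ Borel},\ \limi_{n\to\infty}\int_\gamma\rho_n\geq1\text{ for every }\gamma\in\Gamma\bigg\}.
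\]
It is an outer measure. If $\Gamma$ is $AM$-null, so is the family of all paths having a subpath in $\Gamma$. By \eqref{eq:bar} and Fatou's lemma, an $AM$-null family is negligible for every test plan \cite[Lemma A.2]{NPS}.

\begin{definition}[AM-BV space \cite{Mar2}]\label{def:AMBV}
Let $\bar f\colon\X\to\R$ be Borel and $\Omega\subseteq\X$ open. A sequence of Borel functions $g_n\geq0$ is an \emph{$AM$-upper bound} for $\bar f$ on $\Omega$ if
\begin{equation}\label{eq:AMub}
\pV(\bar f\circ\gamma)\leq\limi_{n\to\infty}\int_\gamma g_n
\end{equation}
for $AM$-a.e.\ path $\gamma$ in $\Omega$. We denote by $V_{AM}(\bar f,\Omega)$ the infimum of $\limi_n\int_\Omega g_n\,\d\mm$ over all such sequences. For $f\in L^1(\mm)$, we let $|\D f|_{AM}(\Omega)$ be the infimum of $V_{AM}(\bar f,\Omega)$ over the Borel representatives $\bar f$ of $f$. We write $f\in\BV_{AM}(\X)$ if $|\D f|_{AM}(\X)<\infty$.
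\end{definition}

We stress that \eqref{eq:AMub} involves the value of $\bar f$ at every point of $\gamma$, endpoints included.

\section{Existence of precise representatives}
In this section we introduce the exceptional sets, prove the estimate \eqref{eq:intro_key}, and use it to construct precise representatives.

\subsection{Polar sets}
\begin{definition}[Capacity]
For $A\subseteq\X$ we define
\[
\Cp(A)\coloneqq\inf\Big\{\sup_k\|u_k\|\;:\;u_k\in\LL,\ 0\leq u_1\leq u_2\leq\ldots,\ \lim_ku_k\geq1\text{ on }A\Big\}.
\]
We say that $A$ is \emph{polar} if $\Cp(A)=0$. A property holds \emph{quasi everywhere} (q.e.) if it holds outside a polar set.
\end{definition}

\begin{lemma}\label{lem:cap}
The set function $\Cp$ is monotone and countably subadditive. Moreover:
\begin{itemize}
\item[\(\rm i)\)] A set $A$ is polar if and only if there is a non-decreasing sequence of non-negative functions $u_k\in\LL$ with $\sup_k\|u_k\|\leq1$ and $u_k\to\infty$ on $A$. In particular, every polar set lies in a Borel polar set which is $\mm$-null.
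\item[\(\rm ii)\)] If $A$ is polar, there are Borel functions $\rho_k\geq0$ such that $\int\rho_k\,\d\mm\leq1$ and $\int_\gamma\rho_k\to\infty$ for every path $\gamma$ meeting $A$. In particular, $AM$-a.e.\ path avoids $A$.
\item[\(\rm iii)\)] Polar sets are $|\D f|$-null for every $f\in\BV(\X)$.
\end{itemize}
\end{lemma}
\begin{proof}
Monotonicity is clear. If $(u^j_k)_k$ is a competitor for $A_j$, then $u_k\coloneqq\sum_{j\leq k}u^j_k$ is a competitor for $\bigcup_jA_j$, which gives subadditivity. The same construction with $A_j=A$ and $\sup_k\|u^j_k\|\leq2^{-j}$ yields the sequence in i). Conversely, given such a sequence, $(\eps u_k)_k$ is a competitor for the Borel set $\{\lim_ku_k=\infty\}$ for every $\eps>0$. This set is $\mm$-null by monotone convergence.

For ii), take $\rho_k\coloneqq u_k+\lip(u_k)$ and use \eqref{eq:ug}. Finally, let $A$ be a Borel polar set and $\ppi$ a test plan. By ii), $\ppi$-a.e.\ curve is constant or avoids $A$. Hence every measure on the right-hand side of \eqref{eq:def_BV} vanishes on $A$, and iii) follows.
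\end{proof}

\begin{remark}
With $u_k$ as in i), the function $\lim_k\min\{1,\eps u_k\}$ equals $1$ on a neighbourhood of $A$ and has BV norm at most $\eps$. Thus polar sets have zero BV-capacity. On doubling spaces with a $(1,1)$-Poincar\'e inequality they are therefore null for the Hausdorff measure of codimension one \cite{HK}.\fr
\end{remark}

\subsection{The oscillation of an optimal sequence}
For the rest of the section we fix $f\in\BV(\X)$.

\begin{definition}[Optimal sequence]
A sequence $(f_n)_n\subseteq\LL$ is \emph{optimal} for $f$ if $f_n\to f$ in $L^1(\mm)$ and $\lims_n\E(f_n)\leq|\D f|(\X)$.
\end{definition}

Optimal sequences exist by Theorem \ref{thm:known} i). By Theorem \ref{thm:known} ii) and the portmanteau theorem, each of them satisfies
\begin{equation}\label{eq:narrow}
\lip(f_n)\mm\rightharpoonup|\D f|,\quad\text{ in duality with }C_b(\X).
\end{equation}
If $(f_n)_n$ is optimal and $u_n$ is a finite convex combination of $f_n,f_{n+1},\ldots$, then $(u_n)_n$ is optimal. The same holds for a convex combination of two optimal sequences.

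Again by Theorem \ref{thm:known} ii), we can fix a decreasing sequence of numbers $r_n\in(0,2^{-n})$ such that
\begin{equation}\label{eq:rn}
u\in\LL,\quad\|u-f\|_{L^1(\mm)}\leq2r_n\qquad\Longrightarrow\qquad\E(u)\geq|\D f|(\X)-2^{-n}.
\end{equation}
We call a sequence $(f_n)_n\subseteq\LL$ \emph{fast} if
\begin{equation}\label{eq:fast}
\|f_n-f\|_{L^1(\mm)}<r_n,\qquad\E(f_n)<|\D f|(\X)+2^{-n},\quad\text{ for every }n\geq1.
\end{equation}
Fast sequences are optimal, and every optimal sequence has a fast subsequence. Given two optimal sequences, we can also form a fast sequence by choosing terms, with increasing indices, alternately from each of them. We refer to this as \emph{interlacing}.

\begin{lemma}[Maxima and minima of a fast sequence]\label{lem:lattice}
Let $(f_n)_n$ be fast. Then there is a fast sequence $(\tilde f_n)_n$, with $\tilde f_n-f_n\to0$ uniformly, such that the functions
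\[
F_{n,k}\coloneqq\max\{\tilde f_n,\ldots,\tilde f_k\},\qquad G_{n,k}\coloneqq\min\{\tilde f_n,\ldots,\tilde f_k\}
\]
satisfy, for all $k\geq n$ and $H\in\{F_{n,k},G_{n,k}\}$,
\begin{equation}\label{eq:lattice}
\|H-f\|_{L^1(\mm)}\leq2^{1-n},\qquad\E(H)\leq|\D f|(\X)+2^{2-n}.
\end{equation}
\end{lemma}
\begin{proof}
We choose $\tilde f_n=f_n+c_n\omega$ recursively, with $c_n\in(0,2^{-n})$, so that \eqref{eq:fast} is preserved and
\begin{equation}\label{eq:ties}
\mm(\{\tilde f_n=\tilde f_l\})=0,\quad\text{ for every }l<n.
\end{equation}
This is possible because the inequalities in \eqref{eq:fast} are strict, and because the sets $\{f_n+c\,\omega=\tilde f_l\}$, $c\in\R$, are pairwise disjoint, so that only countably many of them have positive measure.

The first bound in \eqref{eq:lattice} follows from $|H-f|\leq\sum_{l\geq n}|\tilde f_l-f|$. For the second, put $w\coloneqq\min\{F_{n,k},\tilde f_{k+1}\}$. By \eqref{eq:ties}, at $\mm$-a.e.\ point the continuous functions $F_{n,k}$ and $\tilde f_{k+1}$ take different values. Near such a point, one of them coincides with $F_{n,k+1}$ and the other with $w$. Therefore
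\[
\E(F_{n,k+1})+\E(w)=\E(F_{n,k})+\E(\tilde f_{k+1}).
\]
Now $\min\{\tilde f_k,\tilde f_{k+1}\}\leq w\leq\tilde f_{k+1}$, whence $\|w-f\|_{L^1(\mm)}\leq r_k+r_{k+1}\leq2r_k$. Note that this bound involves $k$ and not $n$. From \eqref{eq:rn} and \eqref{eq:fast} we obtain
\[
\E(F_{n,k+1})-\E(F_{n,k})=\E(\tilde f_{k+1})-\E(w)\leq2^{-k-1}+2^{-k}.
\]
The right-hand sides sum to $3\cdot2^{-n}$ over $k\geq n$, and $\E(F_{n,n})<|\D f|(\X)+2^{-n}$. This proves the bound for $F_{n,k}$. The proof for $G_{n,k}$ is the same, with maxima and minima exchanged.
\end{proof}

\begin{theorem}[Capacitary estimate for the oscillation]\label{thm:osc}
Let $(f_n)_n$ be fast, and define $\osc(x)\coloneqq\lim_n\sup_{k,l\geq n}|f_k(x)-f_l(x)|\in[0,\infty]$. Then $\sup_n|f_n|<\infty$ q.e., and
\begin{equation}\label{eq:osc}
\Cp\big(B\cap\{\osc>\delta\}\big)\leq\frac2\delta\,|\D f|(B),\quad\text{ for every }\delta>0\text{ and }B\subseteq\X\text{ Borel.}
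\end{equation}
In particular, if $(f_n)_n$ has a finite limit $|\D f|$-a.e.\ on a Borel set $A$, then it has a finite limit q.e.\ on $A$.
\end{theorem}
\begin{proof}
Replacing $f_n$ by the functions $\tilde f_n$ of Lemma \ref{lem:lattice} affects none of the claims. The functions $F_{1,k}^++G_{1,k}^-$ are non-negative, non-decreasing in $k$, and bounded in norm by \eqref{eq:lattice}. They tend to infinity wherever $\sup_n|f_n|=\infty$, so this set is polar. We prove \eqref{eq:osc} in two steps.

\noindent\textsc{Step 1.} Put $h_{n,k}\coloneqq F_{n,k}-G_{n,k}$. These functions are non-negative and non-decreasing in $k$, and $\lim_kh_{n,k}\geq\osc$ everywhere, for each $n$. We claim that every Lipschitz function $\eta\colon\X\to[0,1]$ satisfies
\begin{equation}\label{eq:local}
\lims_{n\to\infty}\,\sup_{k\geq n}\|\eta h_{n,k}\|\leq2\int\eta\,\d|\D f|.
\end{equation}
Indeed, \eqref{eq:lattice} gives $\|h_{n,k}\|_{L^1(\mm)}\leq2^{2-n}$, so that
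\[
\|\eta h_{n,k}\|\leq2^{2-n}\big(1+\Lip(\eta)\big)+\int\eta\,\lip(F_{n,k})\,\d\mm+\int\eta\,\lip(G_{n,k})\,\d\mm.
\]
For \emph{any} choice of indices $k(n)\geq n$, the sequences $(F_{n,k(n)})_n$ and $(G_{n,k(n)})_n$ are optimal by \eqref{eq:lattice}. Along them, both integrals converge to $\int\eta\,\d|\D f|$ by \eqref{eq:narrow}. This proves \eqref{eq:local}.

\noindent\textsc{Step 2.} Fix an open set $U\supseteq B$ and $\eps>0$. Choose Lipschitz functions $\eta_j\colon\X\to[0,1]$ with $\sum_{j\geq1}\eta_j=\1_U$. For instance, take the successive differences of a sequence of Lipschitz functions increasing from $0$ to $\1_U$. By \eqref{eq:local} there are $n_1<n_2<\ldots$ with
\[
\sup_{k\geq n_j}\|\eta_jh_{n_j,k}\|\leq2\int\eta_j\,\d|\D f|+2^{-j}\eps.
\]
The functions
\[
u_k\coloneqq\sum_{j:\,n_j\leq k}\eta_jh_{n_j,k}\in\LL
\]
are non-negative and non-decreasing in $k$, and $\|u_k\|\leq2|\D f|(U)+\eps$. At each point of $U\cap\{\osc>\delta\}$ we have $\lim_ku_k\geq\delta\sum_j\eta_j=\delta$. Thus $(u_k/\delta)_k$ is a competitor for $B\cap\{\osc>\delta\}$. Letting $\eps\searrow0$ and using the outer regularity of $|\D f|$, we get \eqref{eq:osc}.

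For the last claim, apply \eqref{eq:osc} to the $|\D f|$-null set $B=A\cap\{\osc>0\}$ with $\delta=1/j$, $j\in\N$.
\end{proof}

\subsection{Precise representatives}
\begin{definition}[Precise representative]
A Borel function $f^*\colon\X\to\R$ is a \emph{precise representative} of $f$ if some optimal sequence for $f$ converges to $f^*$ quasi everywhere.
\end{definition}

Since polar sets are $\mm$-null, such a function agrees $\mm$-a.e.\ with $f$.

\begin{theorem}[Existence of precise representatives]\label{thm:existence}
Every $f\in\BV(\X)$ has a precise representative. Moreover:
\begin{itemize}
\item[\(\rm i)\)] Two precise representatives of $f$ which agree $|\D f|$-a.e.\ agree q.e.
\item[\(\rm ii)\)] The precise representatives of $f$ form a convex set, closed under finite maxima and minima. It has elements $f^\flat$ and $f^\sharp$ such that $f^\flat\leq f^*\leq f^\sharp$ q.e.\ for every precise representative $f^*$.
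\end{itemize}
In particular, $\frac12(f^\flat+f^\sharp)$ is a precise representative which is determined by $f$ up to a polar set.
\end{theorem}
\begin{proof}
Let $(f_n)_n$ be fast, and put $M\coloneqq\sup_n|f_n|$ and $A\coloneqq\{M<\infty\}$. The set $\X\setminus A$ is polar by Theorem \ref{thm:osc}. The sequence $(f_n)_n$ is bounded in $L^2(\lambda)$, where $\lambda\coloneqq(1+M)^{-2}\1_A|\D f|$. By weak compactness and Mazur's lemma, there are finite convex combinations $u_n$ of $f_n,f_{n+1},\ldots$ which converge in $L^2(\lambda)$. They form an optimal sequence. After passing to a subsequence, $(u_n)_n$ is fast and converges $|\D f|$-a.e.\ on $A$. By Theorem \ref{thm:osc} it converges q.e.\ on $A$, hence q.e.\ on $\X$. Its limit, set equal to $0$ where no finite limit exists, is a precise representative.

i) Interlace the two optimal sequences. The resulting fast sequence converges $|\D f|$-a.e., by the assumption and Lemma \ref{lem:cap} iii). It therefore converges q.e., and the two limits agree q.e.

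ii) Convexity is clear. Given two precise representatives, interlace their sequences and apply Lemma \ref{lem:lattice}. Then $(F_{n,n+1})_n$ and $(G_{n,n+1})_n$ are optimal, and they converge q.e.\ to the maximum and the minimum of the two representatives.

We can thus find a non-decreasing sequence $(f^*_n)_n$ of precise representatives along which $\int\arctan f_n^*\,\d|\D f|$ tends to its supremum over all precise representatives. From an optimal sequence converging q.e.\ to $f_n^*$, pick a term $v_n$ which satisfies the $n$-th condition in \eqref{eq:fast} and
\[
\int|\arctan v_n-\arctan f^*_n|\,\d|\D f|\leq2^{-n}.
\]
Then $(v_n)_n$ is fast and converges $|\D f|$-a.e.\ to $\sup_nf^*_n$. This limit is finite $|\D f|$-a.e., because $\sup_n|v_n|<\infty$ q.e. By Theorem \ref{thm:osc}, $(v_n)_n$ converges q.e.\ to a precise representative $f^\sharp$, which attains the supremum. If $f^*$ is any precise representative, so is $\max\{f^*,f^\sharp\}$. By maximality the latter agrees with $f^\sharp$ in the $|\D f|$-a.e.\ sense, and then q.e.\ by i). Finally, put $f^\flat\coloneqq-(-f)^\sharp$.
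\end{proof}

\begin{remark}[Sets of finite perimeter]\label{rmk:sets}
If $f=\1_E$, then $f^\sharp$ is q.e.\ the indicator function of a set. To see this, take $\varphi\in C^1(\R)$ with $0\leq\varphi'\leq2$, $\varphi(0)=0$, $\varphi(1)=1$ and $\varphi(t)>t$ for $t\neq0,1$, and put $\psi(t)\coloneqq2t-\varphi(t)$. If $(f_n)_n$ is optimal, then $\varphi\circ f_n$ and $\psi\circ f_n$ converge to $\1_E$ in $L^1(\mm)$, and $\E(\varphi\circ f_n)+\E(\psi\circ f_n)\leq2\E(f_n)$. By Theorem \ref{thm:known} ii), both sequences are optimal. Hence $\varphi\circ f^\sharp$ is a precise representative. It follows that $\varphi\circ f^\sharp\leq f^\sharp$ q.e., that is, $f^\sharp\in\{0,1\}$ q.e.\fr
\end{remark}

\section{Pointwise slicing of BV functions}
We now restrict precise representatives to curves. We first identify Martio's space, and then study the diffuse and jump parts of the slices.

\subsection{Equivalence with the AM-BV space}
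\begin{theorem}[$\BV_{AM}(\X)=\BV(\X)$]\label{thm:AM}
It holds that $\BV_{AM}(\X)=\BV(\X)$. Moreover, every precise representative $f^*$ of a function $f\in\BV(\X)$ has the following properties.
\begin{itemize}
\item[\(\rm i)\)] It has an $AM$-upper bound $(g_n)_n$ on $\X$ with $g_n\mm\rightharpoonup|\D f|$ in duality with $C_b(\X)$. In particular, $\pV(f^*\circ\gamma)<\infty$ for $AM$-a.e.\ path $\gamma$.
\item[\(\rm ii)\)] For every open set $\Omega\subseteq\X$,
\[
V_{AM}(f^*,\Omega)=|\D f|_{AM}(\Omega)=|\D f|(\Omega).
\]
The value of $V_{AM}(f^*,\Omega)$ does not change if \eqref{eq:AMub} is required for every path in $\Omega$.
\end{itemize}
\end{theorem}
\begin{proof}
\textsc{Step 1.} Let $(f_n)_n$ be an optimal sequence converging to $f^*$ outside a polar set $P$, and put $g_n\coloneqq\lip(f_n)$. If a path $\gamma$ avoids $P$, then $f_n\circ\gamma\to f^*\circ\gamma$ at every point of its domain. Hence
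\begin{equation}\label{eq:AM1}
\pV(f^*\circ\gamma)\leq\limi_{n\to\infty}\pV(f_n\circ\gamma)\leq\limi_{n\to\infty}\int_\gamma g_n.
\end{equation}
By Lemma \ref{lem:cap} ii), this applies to $AM$-a.e.\ path. The paths for which the right-hand side is infinite form an $AM$-null family, as $(\eps g_n)_n$ is admissible for it for every $\eps>0$. Together with \eqref{eq:narrow}, this proves i).

\noindent\textsc{Step 2.} Let $\Omega$ be open, and consider the closed sets $C_j\coloneqq\{x:\sfd(x,\X\setminus\Omega)\geq1/j\}$, with $C_j=\X$ if $\Omega=\X$. By \eqref{eq:narrow} there are $n_1<n_2<\ldots$ such that $\int_{C_j}g_{n_j}\,\d\mm\leq|\D f|(\Omega)+1/j$. Let $(\rho_j)_j$ be associated with $P$ as in Lemma \ref{lem:cap} ii), and for $\eps>0$ put
\[
\tilde g_j\coloneqq\1_{C_j}g_{n_j}+\eps\rho_j.
\]
Then $\pV(f^*\circ\gamma)\leq\limi_j\int_\gamma\tilde g_j$ for every path $\gamma$ in $\Omega$. Indeed, if $\gamma$ meets $P$, the right-hand side is infinite. Otherwise \eqref{eq:AM1} applies, and $\gamma$ lies in $C_j$ for large $j$ by compactness. Since $\lims_j\int\tilde g_j\,\d\mm\leq|\D f|(\Omega)+\eps$, we obtain $V_{AM}(f^*,\Omega)\leq|\D f|(\Omega)$, even when no exceptional paths are allowed. In particular, $\BV(\X)\subseteq\BV_{AM}(\X)$.

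\noindent\textsc{Step 3.} The converse inequality is known \cite{APS}; we include the short proof. Let $\bar f$ be a Borel representative of some $f\in L^1(\mm)$, let $(g_n)_n$ be an $AM$-upper bound for $\bar f$ on $\Omega$, and let $\ppi$ be a test plan. For $\ppi$-a.e.\ $\gamma$, inequality \eqref{eq:AMub} holds on all subpaths of $\gamma$ contained in $\Omega$. If $f\in\BV_{AM}(\X)$, the case $\Omega=\X$, together with \eqref{eq:bar} and Fatou's lemma, shows that $f\circ\gamma\in\BV(0,1)$ for $\ppi$-a.e.\ $\gamma$, and that
\[
\mu_\ppi\coloneqq\frac1{c(\ppi)}\int\gamma_\#|D(f\circ\gamma)|\,\d\ppi(\gamma)
\]
is a finite measure. Now let $\Omega$ be arbitrary and $U\subseteq\Omega$ open. Exhausting $\gamma^{-1}(U)\cap(0,1)$ by finite disjoint unions of compact intervals, we find $\gamma_\#|D(f\circ\gamma)|(U)\leq\limi_n\int_\gamma\1_Ug_n$ for $\ppi$-a.e.\ $\gamma$. Hence $\mu_\ppi(U)\leq\limi_n\int_Ug_n\,\d\mm$.

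Finitely many disjoint compact sets $K_i\subseteq\Omega$ have disjoint open neighbourhoods $U_i\subseteq\Omega$. So, for any test plans $\ppi_i$,
\[
\sum_i\mu_{\ppi_i}(K_i)\leq\sum_i\limi_{n\to\infty}\int_{U_i}g_n\,\d\mm\leq\limi_{n\to\infty}\int_\Omega g_n\,\d\mm.
\]
By inner regularity, $\big(\bigvee_\ppi\mu_\ppi\big)(\Omega)\leq|\D f|_{AM}(\Omega)$. Thus $f\in\BV(\X)$ and $|\D f|(\Omega)\leq|\D f|_{AM}(\Omega)$, which completes the proof.
\end{proof}

\begin{remark}
The existence part of Theorem \ref{thm:existence} and Steps 1 and 2 above do not involve test plans. They use only that $|\D f|$ is a finite Borel measure satisfying items i) and ii) of Theorem \ref{thm:known}, and they work equally well for locally Lipschitz approximations. Hence, if BV is defined by relaxation, a representative satisfying Theorem \ref{thm:AM} i) exists also when $\X$ is not complete. Step 3 does need completeness; see Example \ref{ex:incomplete}.\fr
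\end{remark}

\subsection{Diffuse and jump parts}
\begin{definition}[Diffuse and jump parts]
For $f\in\BV(\X)$ we define
\begin{equation}\label{eq:def_dj}\begin{split}
|\D^df|&\coloneqq\bigvee_\ppi\frac1{c(\ppi)}\int\gamma_\#|D^d(f\circ\gamma)|\,\d\ppi(\gamma),\\
|\D^jf|&\coloneqq\bigvee_\ppi\frac1{c(\ppi)}\int\gamma_\#|D^j(f\circ\gamma)|\,\d\ppi(\gamma).
\end{split}\end{equation}
\end{definition}

Clearly $|\D f|\leq|\D^df|+|\D^jf|$. The reverse inequality is not evident, since the two suprema might require different plans at the same place. To prove it, we use the measure $\Lambda$ on $\X\times\R$ given by
\[
\Lambda(Z)\coloneqq\int_\R|\D\chi_s|\big(\{x:(x,s)\in Z\}\big)\,\d s.
\]
By the coarea formula, its projection to $\X$ is $|\D f|$. We say that a Borel representative $\bar f\colon\X\to\R$ of $f$ is \emph{good} if $\pV(\bar f\circ\gamma)<\infty$ for $\ppi$-a.e.\ $\gamma$ and every test plan $\ppi$. Precise representatives are good by Theorem \ref{thm:AM}.

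\begin{theorem}[Slicing of the diffuse and jump parts]\label{thm:slicing}
Let $f\in\BV(\X)$. Then
\begin{equation}\label{eq:sum}
|\D f|=|\D^df|+|\D^jf|,
\end{equation}
and the suprema in \eqref{eq:def_dj} may be restricted to any master family. Moreover, there is a Borel function $\theta\colon\X\times\R\to[0,\infty)$, with $\int\theta(x,s)\,\d s=1$ for $|\D^jf|$-a.e.\ $x$, such that every good representative $\bar f$ satisfies
\begin{equation}\label{eq:Lambda}
\Lambda=({\rm id},\bar f)_\#|\D^df|+\theta\,\big(|\D^jf|\otimes\Leb^1\big).
\end{equation}
Any two good representatives of $f$ agree $|\D^df|$-a.e.
\end{theorem}
\begin{proof}
Fix a good representative $\bar f$, let $\mathcal G\subseteq\X\times\R$ be its graph, and use $\bar f$ to define the functions $\chi_s$ pointwise.

\noindent\textsc{Step 1.} For a curve $\gamma$ with $\pV(\bar f\circ\gamma)<\infty$, define the measure $\Lambda_\gamma$ by the same formula as $\Lambda$, with $\gamma_\#|D(\chi_s\circ\gamma)|$ in place of $|\D\chi_s|$. Fubini's theorem and \eqref{eq:def_BV}, applied to each $\chi_s$, give
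\begin{equation}\label{eq:Lambda_pi}
\int\Lambda_\gamma\,\d\ppi(\gamma)\leq c(\ppi)\Lambda,\quad\text{ for every test plan }\ppi.
\end{equation}
On the other hand, \eqref{eq:1d} yields
\begin{equation}\label{eq:Lambda_gamma}
\Lambda_\gamma=({\rm id},\bar f)_\#\big(\gamma_\#|D^d(f\circ\gamma)|\big)+\sum_{t\in(0,1)}\delta_{\gamma_t}\otimes\Leb^1|_{I_t(\bar f\circ\gamma)}.
\end{equation}
The first term is concentrated on $\mathcal G$. The second gives no mass to $\mathcal G$, and its projection to $\X$ is $\gamma_\#|D^j(f\circ\gamma)|$. Let $\mu^d$ and $\mu^j$ be the projections to $\X$ of $\Lambda|_{\mathcal G}$ and $\Lambda|_{\mathcal G^c}$. Restricting \eqref{eq:Lambda_pi} to $\mathcal G$ and to $\mathcal G^c$, we obtain $|\D^df|\leq\mu^d$ and $|\D^jf|\leq\mu^j$. Therefore
\[
|\D f|\leq|\D^df|+|\D^jf|\leq\mu^d+\mu^j=|\D f|.
\]
This proves \eqref{eq:sum}, as well as $|\D^df|=\mu^d$ and $|\D^jf|=\mu^j$. The same chain of inequalities holds if the suprema in \eqref{eq:def_dj} are taken over a master family, so these also equal $\mu^d$ and $\mu^j$.

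\noindent\textsc{Step 2.} By Step 1, $\Lambda|_{\mathcal G}=({\rm id},\bar f)_\#|\D^df|$. We claim that $\Lambda|_{\mathcal G^c}\ll|\D^jf|\otimes\Leb^1$. Let $Z\subseteq\mathcal G^c$ be a Borel set which is null for the latter measure. Then
\[
N\coloneqq\big\{x\in\X\,:\,\Leb^1(\{s:(x,s)\in Z\})>0\big\}
\]
is a $|\D^jf|$-null Borel set. Thus, for every test plan $\ppi$ and $\ppi$-a.e.\ $\gamma$, the measure $|D(f\circ\gamma)|$ has no atom in $\gamma^{-1}(N)$. For such curves \eqref{eq:Lambda_gamma} gives $\Lambda_\gamma(Z)=0$. Hence \eqref{eq:Lambda_pi} holds with $\Lambda|_{Z^c}$ in place of $\Lambda$. Projecting to $\X$ and taking the supremum over $\ppi$, we get $|\D f|(\X)\leq\Lambda(Z^c)$. Since $\Lambda$ has total mass $|\D f|(\X)$, this means that $\Lambda(Z)=0$.

The Radon--Nikodym theorem now gives \eqref{eq:Lambda}, and the normalisation of $\theta$ follows from $\mu^j=|\D^jf|$. Graphs are null for $|\D f|\otimes\Leb^1$, so \eqref{eq:Lambda} is the Lebesgue decomposition of $\Lambda$ with respect to this measure. In particular, its two terms do not depend on $\bar f$. For the first term, this is the last assertion of the theorem.
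\end{proof}

By \cite[Section 3]{NPS}, a fixed countable family of test plans therefore recovers the diffuse and jump parts of all BV functions. On non-branching ${\sf CD}(K,N)$ spaces of finite measure, these plans can be taken concentrated on geodesics.

\begin{corollary}[Chain rule]\label{cor:chain}
Let $f\in\BV(\X)$, let $f^*$ be a precise representative of $f$, and let $\varphi\in C^1(\R)$ be Lipschitz with $\varphi(0)=0$. Then $\varphi\circ f\in\BV(\X)$ and
\[
|\D^d(\varphi\circ f)|=|\varphi'\circ f^*|\,|\D^df|.
\]
If $\varphi$ is also non-decreasing, then
\begin{equation}\label{eq:chain_j}
|\D^j(\varphi\circ f)|=\bigg(\int_\R\varphi'(s)\,\theta(\cdot,s)\,\d s\bigg)|\D^jf|.
\end{equation}
\end{corollary}
\begin{proof}
That $\varphi\circ f\in\BV(\X)$ is immediate from the definition. Whenever $\pV(f^*\circ\gamma)<\infty$, the one-dimensional chain rule gives
\[
\gamma_\#|D^d(\varphi\circ f\circ\gamma)|=|\varphi'\circ f^*|\,\gamma_\#|D^d(f\circ\gamma)|.
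\]
Multiplication by a bounded, non-negative Borel function commutes with least upper bounds of measures, and the first formula follows.

If $\varphi$ is non-decreasing, then $\gamma_\#|D^j(\varphi\circ f\circ\gamma)|$ is the projection to $\X$ of $\varphi'(s)\Lambda_\gamma|_{\mathcal G^c}$. By \eqref{eq:Lambda_pi} and \eqref{eq:Lambda}, we get the inequality $\leq$ in \eqref{eq:chain_j}. The same inequality holds for $\psi(t)\coloneqq{\rm L}t-\varphi(t)$, where ${\rm L}\coloneqq\Lip(\varphi)$. The two right-hand sides add up to ${\rm L}|\D^jf|$, which is at most $|\D^j(\varphi\circ f)|+|\D^j(\psi\circ f)|$. Hence both inequalities are equalities.
\end{proof}

\subsection{Pointwise convergence and quasi-continuity}
The convex combinations used in Theorem \ref{thm:existence} are needed only where $f$ jumps.

\begin{theorem}[Convergence away from the jumps]\label{thm:off_jump}
Let $f\in\BV(\X)$, let $f^*$ be a precise representative of $f$, and let $J$ be any Borel set on which $|\D^jf|$ is concentrated. Then every optimal sequence for $f$ has a subsequence converging to $f^*$ q.e.\ on $\X\setminus J$. In particular, $f^\flat=f^\sharp$ q.e.\ on $\X\setminus J$.
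\end{theorem}
\begin{proof}
Interlace the given sequence with one converging q.e.\ to $f^*$, and call the result $(f_n)_n$. It suffices to show that $(f_n)_n$ converges q.e.\ on $\X\setminus J$. Outside the polar set $P\coloneqq\{\sup_n|f_n|=\infty\}$ we define, in the notation of Lemma \ref{lem:lattice},
\[
F\coloneqq\lims_{n\to\infty}f_n=\lim_{n\to\infty}\lim_{k\to\infty}F_{n,k},\qquad G\coloneqq\limi_{n\to\infty}f_n=\lim_{n\to\infty}\lim_{k\to\infty}G_{n,k},
\]
and we put $F=G=0$ on $P$. Both are representatives of $f$, since $\sum_n\|f_n-f\|_{L^1(\mm)}<\infty$. For every path $\gamma$ avoiding $P$,
\[
\pV(F\circ\gamma)\leq\limi_{n\to\infty}\limi_{k\to\infty}\int_\gamma\lip(F_{n,k}).
\]
By Fatou's lemma, \eqref{eq:bar} and \eqref{eq:lattice}, the right-hand side is integrable with respect to every test plan. Hence $F$ is good, and likewise $G$. Theorem \ref{thm:slicing} gives $F=G$ in the $|\D^df|$-a.e.\ sense, so $(f_n)_n$ has a finite limit $|\D f|$-a.e.\ on $\X\setminus J$. We conclude by Theorem \ref{thm:osc}.
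\end{proof}

A function is \emph{quasi-continuous} if there are open sets $O$ of arbitrarily small capacity such that its restriction to $\X\setminus O$ is continuous.

\begin{theorem}[Quasi-continuity]\label{thm:qc}
A function $f\in\BV(\X)$ has a quasi-continuous representative if and only if $|\D^jf|=0$.
\end{theorem}
\begin{proof}
\textsc{Step 1.} Suppose that a representative $\bar f$ has continuous restrictions to the complements of open sets $O_k$ with $\Cp(O_k)\to0$. Let $\ppi$ be a test plan and $a>0$. By \eqref{eq:ug}, \eqref{eq:bar} and Fatou's lemma,
\[
\ppi\big(\{\gamma:\ell(\gamma)\geq a,\ \gamma\text{ meets }O_k\}\big)\leq c(\ppi)\,(1+a^{-1})\,\Cp(O_k).
\]
So $\ppi$-a.e.\ non-constant curve avoids some $O_k$, and $\bar f$ is continuous along it. Hence $|\D^jf|=0$.

\noindent\textsc{Step 2.} Suppose now that $|\D^jf|=0$. We claim that any two optimal sequences $(u_n)_n$ and $(v_n)_n$ satisfy
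\begin{equation}\label{eq:cauchy}
\lim_{n\to\infty}\big\|(|u_n-v_n|-2\delta)^+\big\|=0,\quad\text{ for every }\delta>0.
\end{equation}
Fix a precise representative $f^*$. Let $U\subseteq\X$ be open, let $I$ be an open interval, and let $\varphi\in C^1(\R)$ satisfy $\varphi(0)=0$ and $0\leq\varphi'\leq\1_I$. Theorem \ref{thm:known} ii) and Corollary \ref{cor:chain} give
\[
\limi_{n\to\infty}\int_{U\cap\{u_n\in I\}}\lip(u_n)\,\d\mm\geq|\D(\varphi\circ f)|(U)\geq\int_U\varphi'\circ f^*\,\d|\D f|.
\]
Letting $\varphi'\nearrow\1_I$, we may replace the right-hand side by $|\D f|(U\cap\{f^*\in I\})$.

Given $\eps>0$, choose finitely many disjoint compact sets $K_i$ such that $|\D f|(\X\setminus\bigcup_iK_i)<\eps$ and each $f^*(K_i)$ lies in an open interval $I_i$ of length $\delta$. Take disjoint open sets $U_i\supseteq K_i$, and for $u\in\LL$ put $S(u)\coloneqq\X\setminus\bigcup_i(U_i\cap\{u\in I_i\})$. By the previous estimate, every optimal sequence satisfies
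\begin{equation}\label{eq:S}
\lims_{n\to\infty}\int_{S(u_n)}\lip(u_n)\,\d\mm\leq\eps.
\end{equation}
The sequence $w_n\coloneqq\frac12(u_n+v_n)$ is optimal too. Hence the non-negative functions $\lip(u_n)+\lip(v_n)-2\,\lip(w_n)$ tend to $0$ in $L^1(\mm)$, and \eqref{eq:S} for $(w_n)_n$ yields
\[
\lims_{n\to\infty}\int_{S(w_n)}\lip(u_n)\,\d\mm\leq2\eps.
\]
Outside $S(u_n)\cup S(w_n)$ we have $|u_n-v_n|=2|u_n-w_n|<2\delta$. As $\eps$ is arbitrary, the integral of $\lip(u_n)$ over $\{|u_n-v_n|\geq2\delta\}$ tends to $0$. By symmetry, so does that of $\lip(v_n)$. Since also $u_n-v_n\to0$ in $L^1(\mm)$, \eqref{eq:cauchy} follows.

\noindent\textsc{Step 3.} Applying \eqref{eq:cauchy} to arbitrary pairs of subsequences of one optimal sequence, we can extract a subsequence $(f_k)_k$ with $\big\|(|f_{k+1}-f_k|-2^{-k})^+\big\|\leq4^{-k}$. The open sets $O_k\coloneqq\{|f_{k+1}-f_k|>2^{1-k}\}$ then satisfy $\Cp(O_k)\leq2^{-k}$. For each $n$, the sequence converges uniformly outside $\bigcup_{k\geq n}O_k$. Its limit is a quasi-continuous representative of $f$.
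\end{proof}

\appendix
\section{A Gauss--Green formula}\label{app:GG}
In $\R^n$, BV functions can be paired with bounded fields whose divergence is a measure \cite{Anz,CF}. For metric versions under additional assumptions, see \cite{BCM,BG}. Precise representatives give such a pairing in general.

Let ${\rm LIP}_{bs}(\X)$ be the space of Lipschitz functions with bounded support. By a \emph{unit field with measure divergence} we mean a linear map $b\colon{\rm LIP}_{bs}(\X)\to L^\infty(\mm)$ that obeys the Leibniz rule, satisfies $|b(u)|\leq\lip(u)$ in the $\mm$-a.e.\ sense, and admits a finite signed Borel measure ${\rm div}\,b$ with $\int b(u)\,\d\mm=-\int u\,\d\,{\rm div}\,b$ for every $u$. Note that truncating an optimal sequence shows that every $f\in\BV(\X)\cap L^\infty(\mm)$ has a bounded precise representative.

\begin{theorem}[Gauss--Green formula]
Let $f^*$ be a bounded precise representative of $f\in\BV(\X)$, and let $b$ be a unit field with measure divergence. Then $|{\rm div}\,b|$ vanishes on polar sets, and there is a Borel function $\beta\colon\X\to[-1,1]$ such that
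\[
\int\eta f^*\,\d\,{\rm div}\,b+\int f\,b(\eta)\,\d\mm=\int\eta\beta\,\d|\D f|,\quad\text{ for every }\eta\in{\rm LIP}_{bs}(\X).
\]
\end{theorem}
\begin{proof}
Let $K$ be a non-empty compact polar set and $r\in(0,1)$. By Lemma \ref{lem:cap} i) and compactness, there is $v_r\in\LL$ with $0\leq v_r\leq1$, $v_r=1$ on $K$ and $\|v_r\|\leq r^2$. The functions $w_r\coloneqq v_r\,(1-\sfd(\cdot,K)/r)^+$ converge pointwise to $\1_K$ as $r\searrow0$, and $|\int w_r\,\d\,{\rm div}\,b|\leq\E(w_r)\leq2r$. Hence ${\rm div}\,b\,(K)=0$. By the Hahn decomposition and inner regularity, $|{\rm div}\,b|$ vanishes on polar sets.

Let $(f_n)_n$ be an optimal sequence converging q.e.\ to $f^*$. After truncation, we may assume it is uniformly bounded. Given $\eta\in{\rm LIP}_{bs}(\X)$, choose $\zeta\in{\rm LIP}_{bs}(\X)$ equal to $1$ near the support of $\eta$. The Leibniz rule gives $b(\eta f_n)=f_nb(\eta)+\eta\,b(\zeta f_n)$, so that
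\[
\bigg|\int\eta f_n\,\d\,{\rm div}\,b+\int f_nb(\eta)\,\d\mm\bigg|\leq\int|\eta|\,\lip(f_n)\,\d\mm.
\]
We let $n\to\infty$, using dominated convergence and \eqref{eq:narrow}. This shows that the left-hand side of the claimed formula is bounded in absolute value by $\|\eta\|_{L^1(|\D f|)}$. The function $\beta$ is then provided by the Hahn--Banach theorem.
\end{proof}

By Remark \ref{rmk:sets}, for $f=\1_E$ the first integral can be taken over one Borel representative of the set $E$, the same for all fields $b$.

\section{Examples}\label{app:ex}
\begin{example}[Lebesgue values can be wrong]
Let $\X=[-1,1]$ and $\mm=w\Leb^1$. Here $w(x)=x^{-1/2}$ for $x>0$, $w=1$ on the intervals $N_k\coloneqq[-2\cdot4^{-k},-4^{-k}]$ with $k\geq1$, and $w(x)=|x|^{-3/4}$ at all other $x<0$. The function $f=\1_{(0,1]}$ belongs to $\BV(\X)$, because it is the limit of the functions that rise affinely from $0$ to $1$ across $N_k$, and these have energy $1$. Since $\mm([-r,0])\geq cr^{1/4}$ for some $c>0$, while $\mm([0,r])=2r^{1/2}$, the origin is a Lebesgue point of $f$ with value $0$.

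Let $\gamma$ be the path of length $2$ which goes from $0$ to $2^{-k}$ and back, for $k=1,2,\ldots$ in turn. For every Borel function $g\geq0$,
\[
\int_\gamma g\leq2\int_0^1g(x)\log_2(1/x)\,\d x\leq3\int g\,\d\mm,
\]
so $AM(\{\gamma\})\geq1/3$. If $\bar f$ represents $f$, each excursion contributes at least $|1-\bar f(0)|$ to $\pV(\bar f\circ\gamma)$. Hence a representative with finite pointwise variation along $AM$-a.e.\ path must have $\bar f(0)=1$. Both the Lebesgue value and the mean of the one-sided limits fail.\fr
\end{example}

\begin{example}[The two parts need not be mutually singular]
Let $\X=[0,1]^2$, $S=[0,1]\times\{0\}$ and $\mm=\Leb^2+\mathcal H^1|_S$. The function $f(x,y)=(1+x)\1_S(x,y)$ is the $L^1$-limit of $(1+x)\min\{1,(2-ny)^+\}$. These functions have bounded energy, so $f\in\BV(\X)$. The curves $t\mapsto(x,(t-\tau)^+)$, with $(x,\tau)$ uniformly distributed in $[0,1]^2$, form a test plan which shows that $|\D^jf|\geq\mathcal H^1|_S$. The curves $t\mapsto(x+t/2,0)$, with $x$ uniformly distributed in $[0,1/2]$, show that $\mathcal H^1|_S\ll|\D^df|$. So the decomposition \eqref{eq:sum} is not, in general, induced by a partition of $\X$.\fr
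\end{example}

\begin{example}[Completeness is needed]\label{ex:incomplete}
Let $C\subseteq\R$ be a null set which contains a Cantor set inside every interval. Let $B\subseteq\R^2$ be a Bernstein set, that is, a set which meets every uncountable compact set and contains none. Put
\[
\X\coloneqq[0,1]^2\setminus N,\qquad N\coloneqq B\cap\big((C\times\R)\cup(\R\times C)\big).
\]
Since $N$ is null, the Lebesgue measure restricts to a Radon measure on $\X$. The image of a non-constant curve in the square contains an uncountable compact subset of $C\times\R$ or of $\R\times C$, so it meets $N$. Thus $\X$ contains no path, and every integrable function has zero variation, both in the sense of test plans and in the sense of Definition \ref{def:AMBV}.

On the other hand, a locally Lipschitz function $u$ on $\X$ extends, by density, to a locally Lipschitz function on a relatively open subset $U\supseteq\X$ of the square. The set $[0,1]^2\setminus U$ is a compact subset of $B$, hence countable, and so it misses almost every line parallel to an axis. If $u$ and its local Lipschitz constant are integrable, it follows that $u\in W^{1,1}((0,1)^2)$, with $|\nabla u|$ bounded a.e.\ by that constant. The BV space on $\X$ defined by relaxation is therefore contained in $\BV((0,1)^2)$, which is strictly smaller than $L^1$.\fr
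\end{example}

\end{document}
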